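\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\title[The Mullins--Sekerka flow near tangent disks]{Regularity at Tangent Disks and the Sharp Rate of Convergence for the Mullins--Sekerka Flow in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
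We prove that a flat flow of the periodic two-phase Mullins--Sekerka problem which tends to a union of disks is bounded, after a finite time, by $C^{2,\alpha}$ curves that converge in $C^{2,\alpha}$ to the limit circles. The disks may be tangent, and the estimates hold across the contact points. The Hausdorff distance decays at the rate given by the first positive eigenvalue of the linearized problem, and this rate is sharp. The result covers every initial set of perimeter at most $4$, including those with lamellar limit, and confirms an expectation of Julin, Morini, Ponsiglione and Spadaro.
\end{abstract}

\maketitle

\section{Introduction}

We study how weak solutions of the two-phase Mullins--Sekerka flow in the flat torus $\T^2=\R^2/\Z^2$ settle down to equilibrium. A family of smooth sets $E(t)$ solves this flow if
\begin{equation}\label{eq:MS}
\pa_t\chi_{E(t)}=\Delta u(t)\quad\text{in }\T^2,\qquad u(t)=\kappa_{E(t)}\quad\text{on }\pa E(t),
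\end{equation}
where the curvature $\kappa$ is positive for convex sets. The first equation says that $u$ is harmonic off the interface and that the jump of its normal derivative is the normal velocity. The flow is the $H^{-1}$ gradient flow of the perimeter and keeps the area fixed.

Components can vanish or collide, so classical solutions are global only for special data, such as perturbations of a stable equilibrium \cite{AFJM,Chen,ES}. For arbitrary data one uses the \emph{flat flows} of Luckhaus and Sturzenhecker \cite{LS}, see also \cite{Rog}. These are limits of an implicit time discretization, which we recall in Section~\ref{sec:3}.

Julin, Morini, Ponsiglione and Spadaro \cite[Theorem 1.3]{JMPS} proved that a flat flow with $P(E(0))<2$ converges exponentially, in $L^1$ and in perimeter, to a union of equal disks or to its complement. The disks may be tangent. They expected convergence in the Hausdorff distance as well, but left it open. The difficulty is that \eqref{eq:MS} has no comparison principle with which to exclude small droplets at exceptional times. Arya, De Gennaro and Kubin \cite{ADK} later obtained $L^1$ convergence without the perimeter bound; strips then appear as possible limits.

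The stronger results that we know of assume that the limit balls are at positive distance from each other. Under this hypothesis, exponential convergence in three dimensions is proved in \cite{JMOS}. Eventual smoothness is proved in \cite{AJJ} for the volume-preserving mean curvature flow in two and three dimensions, and in \cite{MS3D} for the Mullins--Sekerka flow in three dimensions. Separation makes the limit interface smooth and of density one. At a contact point the density is two, and an arbitrarily small perturbation can change the topology while lowering the perimeter. Here we prove eventual regularity for \eqref{eq:MS} with no separation hypothesis.

\subsection{Statement of the main results}

An \emph{equilibrium} is a set $E_\infty\subset\T^2$ with $0<|E_\infty|<1$ which is a finite union of disjoint open disks of the same radius $r$, the complement of such a union, or a finite union of parallel strips. In the last case we call it \emph{lamellar}. By the main theorem of \cite{ADK}, or by \cite{JMPS} if $P(E(0))<2$, for every flat flow with $0<|E(0)|<1$ there are an equilibrium $E_\infty$ and a constant $C$ such that
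\begin{equation}\label{eq:known}
|E(t)\Delta E_\infty|\le Ce^{-t/C}.
\end{equation}

Let $\Gamma$ be the disjoint union of the circles or closed geodesics that bound $E_\infty$, parametrized by arc length. Put $\kappa_0=1/r$ for circles and $\kappa_0=0$ for geodesics. Linearizing \eqref{eq:MS} at $E_\infty$ leads to the eigenvalue problem
\begin{equation}\label{eq:eigen}
-\Delta z=\mu\,\phi\,\Ha^1|_\Gamma\quad\text{in }\T^2,\qquad z=-\phi''-\kappa_0^2\phi\quad\text{on }\Gamma,
\end{equation}
for $(z,\phi)\in H^1(\T^2)\times H^2(\Gamma)$. From now on $\mu$ is its smallest positive eigenvalue. Lemma~\ref{lem:spec} shows that it exists and that $\mu\ge 6/r^3$ in the case of disks. Below, $\alpha\in(0,1)$ and $p>2$ are absolute constants.

\begin{theorem}\label{thm:main}
Let $\{E(t)\}_{t\ge0}$ be a flat flow of \eqref{eq:MS} starting from a set of finite perimeter with $0<|E(0)|<1$, and let $E_\infty$ be its limit. If $E_\infty$ is lamellar, assume that $P(E(0))\le P(E_\infty)+2$. Then there are $T,C>0$ with the following properties.
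\begin{itemize}
\item[(i)] For every $t\ge T$ the set $E(t)$ is bounded by normal graphs, one over each component of $\Gamma$, whose $C^{2,\alpha}$ norms are at most $Ce^{-t/C}$.
\item[(ii)] There is $u\in C([T,\infty);W^{1,p}(\T^2))$ such that $\pa_t\chi_{E(t)}=\Delta u$ in distributions and $u(t)$ equals the curvature at every point of each graph. Moreover $\frac{d}{dt}P(E(t))=-\|\nabla u(t)\|_{L^2}^2$ for $t>T$.
\item[(iii)] For all $t\ge0$,
\[
\sup_{x\in E(t)\Delta E_\infty}\dist(x,\pa E_\infty)\le Ce^{-\mu t},\qquad |P(E(t))-P(E_\infty)|\le Ce^{-2\mu t}.
\]
\end{itemize}
\end{theorem}

A lamellar equilibrium has perimeter at least $2$. Hence the theorem applies to \emph{every} flat flow with $P(E(0))\le4$, and it answers the question in \cite{JMPS}. If the limit consists of $d$ disks, there is no restriction on the initial set, and for all large times $E(t)$ is the disjoint union of exactly $d$ uniformly convex open sets. The exponent in (iii) depends only on the limit, and in general it cannot be increased.

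\begin{theorem}\label{thm:sharp}
Let $E_\infty$ be a disk of radius $r<1/\pi$. There are a flat flow converging to $E_\infty$ and $c>0$ such that $\sup_{x\in E(t)\Delta E_\infty}\dist(x,\pa E_\infty)\ge ce^{-\mu t}$ for all large $t$.
\end{theorem}

Theorem~\ref{thm:main} falls short of a statement for all initial sets. The hypothesis in the lamellar case excludes strips whose width tends to zero, a possibility raised in \cite{ADK} which we have not been able to rule out. We also do not prove regularity beyond $C^{2,\alpha}$, nor decide which tangent configurations are attained. For the area-preserving curvature flow, tangent limits do occur \cite{FJM}.

The proof is an induction on time scales for the discrete scheme. Where two arcs are very close, they can move together at almost no cost in $H^{-1}$. We show that this loss is mild if the gap between the arcs opens quadratically, and that the perimeter is then almost convex. The symmetry of its second variation next gives H\"older continuity in time for the mollified potential. The potential therefore stays uniformly close to $1/r$, which makes the gap open quadratically at the next scale. Only the Euler--Lagrange equation and the energy inequality of the scheme are used.

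\subsection{Structure of the paper}
Section~\ref{sec:2} contains the geometric estimates, the main one being Proposition~\ref{prop:convex}. In Section~\ref{sec:3} we recall the scheme and prove the regularity result, Proposition~\ref{prop:reg}. The two theorems are proved in Section~\ref{sec:4}.

\section{A convexity inequality near tangent disks}\label{sec:2}

We fix an equilibrium $E_\infty$. The scheme commutes with taking complements, so we may assume that $E_\infty$ is a union of disks or of strips. Unless stated otherwise, the constants $c,C>0$ depend only on $E_\infty$. For $f$ with zero mean we set $\|f\|_{H^{-1}}=\sup\{\int_{\T^2} fv:\|\nabla v\|_{L^2}\le1\}$.

Let $\nu_0$ be the outer normal on $\Gamma$, and define
\[
\Phi(\theta,s)=\theta+R(s)\nu_0(\theta),\qquad R+\tfrac12\kappa_0R^2=s,\quad R(0)=0.
\]
For a small $s_*>0$, this is an area-preserving local diffeomorphism from $\Gamma\times(-s_*,s_*)$ to $\T^2$. It is injective except near the contact points of the disks, where it is at most two-to-one. For a small $a\in C^1(\Gamma)$ we write $\gamma_a(\theta)=\Phi(\theta,a(\theta))$. A set $F$ is \emph{graphical} with \emph{profile} $a$ if $\|a\|_{C^1}\le\eta_0$ and
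\begin{equation}\label{eq:graph}
\int_{\T^2}v\,(\chi_F-\chi_{E_\infty})\,dx=\int_\Gamma\int_0^{a(\theta)}v(\Phi(\theta,s))\,ds\,d\theta\qquad\text{for all }v\in C(\T^2).
\end{equation}
The small constant $\eta_0$ is fixed in Proposition~\ref{prop:convex}. The curves $\gamma_a$ are allowed to touch. Their total length is
\[
\LL(a)=\int_\Gamma L(a,a')\,d\theta,\qquad L(s,q)=\Big(1+2\kappa_0s+\frac{q^2}{1+2\kappa_0s}\Big)^{1/2},
\]
and $\LL(a)=P(F)$ if they touch at finitely many points at most. Note that
\begin{equation}\label{eq:taylor}
L(s,q)=1+\kappa_0s+\tfrac12(q^2-\kappa_0^2s^2)+O(|s|^3+|q|^3).
\end{equation}
Since $\Phi$ preserves area, the curvature of $\gamma_a$ is $\kappa_a=L_s(a,a')-(L_q(a,a'))'$. Thus, for $a\in H^2(\Gamma)$,
\begin{equation}\label{eq:first}
\LL'(a)[w]=\int_\Gamma\kappa_aw\,d\theta,\qquad \|a\|_{H^2}\le C(1+\|\kappa_a\|_{L^2}).
\end{equation}

For $v\in H^1(\T^2)$, the Cauchy--Schwarz inequality gives $|v(\Phi(\theta,s))-v(\Phi(\theta,s'))|\le Q(\theta)|s-s'|^{1/2}$ with $\|Q\|_{L^2(\Gamma)}\le C\|\nabla v\|_{L^2}$. Consequently, if $E$ and $F$ have profiles $a$ and $a+w$, and $\tilde a$ is any profile, then
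\begin{gather}
\|v\circ\gamma_a-v\circ\gamma_{\tilde a}\|_{L^2}\le C\|\nabla v\|_{L^2}\|\tilde a-a\|_{L^\infty}^{1/2},\label{eq:trace}\\
\Big|\int_{\T^2}v(\chi_F-\chi_E)-\int_\Gamma(v\circ\gamma_{\tilde a})\,w\Big|\le C\|\nabla v\|_{L^2}\big(\|w\|_{L^3}+\|\tilde a-a\|_{L^3}\big)^{3/2}.\label{eq:layer}
\end{gather}

The first lemma combines a density bound with the Meyers--Ziemer inequality, as in \cite{Sch} and \cite[Section 4]{JMPS}. We need to keep track of the dependence on the potential.

\begin{lemma}\label{lem:curv}
Let $F$ be of class $C^2$, with $P(F)\le M$ and $|F\Delta E_\infty|\le c$. Let $u\in C^1(\T^2)$ have mean $\lambda$ and satisfy $u=\kappa_F$ on $\pa F$. Put $G=\|\nabla u\|_{L^2}$. Then, with $C$ depending also on $M$,
\[
|\lambda|\le C(1+G),\qquad\|\kappa_F\|_{L^2(\pa F)}\le C(1+G)^2,\qquad\|\kappa_F-\lambda\|_{L^2(\pa F)}\le CG(1+G).
\]
\end{lemma}

\begin{proof}
For Lipschitz vector fields $Y$ we have
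\[
\int_{\pa F}\Div_\tau Y=\int_{\pa F}\kappa_F\,Y\cdot\nu_F=\lambda\int_F\Div Y+\int_F\Div((u-\lambda)Y).
\]
A fixed smooth $Y$ with $\int_{E_\infty}\Div Y=1$ gives the bound on $\lambda$. Next let $\rho\le1/8$ and take $Y(y)=\zeta(y)(y-x)/\max\{|y-x|,\rho\}$, where $\zeta$ is a cut-off between the disks $D_{1/8}(x)$ and $D_{1/4}(x)$. Then $\Div_\tau Y\ge\rho^{-1}\chi_{D_\rho(x)}-C$, so that
\[
\Theta:=\sup_{x,\rho}\rho^{-1}\Ha^1(\pa F\cap D_\rho(x))\le C(1+\|\kappa_F\|_{L^2}).
\]
By \cite[Theorem 4.7]{MZ}, $\int_{\pa F}|v|\le C\Theta\|v\|_{W^{1,1}(\T^2)}$ for $v\in C^1(\T^2)$. With $v=u^2$ we get $\|\kappa_F\|_{L^2}^2\le C(1+\|\kappa_F\|_{L^2})(1+G)^2$, which gives the second bound. The choice $v=(u-\lambda)^2$ then gives the third.
\end{proof}

At a contact point the two normals are opposite. Hence $\NN=\{(\theta,\nu_0(\theta))\}$ is an embedded copy of $\Gamma$ in $\T^2\times\mathbb S^1$. Let $\NN_\eta$ be its $\eta$-neighbourhood for the distance $|x-x'|+|\nu-\nu'|$, and set
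\[
\beta_\eta(F)=\Ha^1\big(\{x\in\pa F:(x,\nu_F(x))\notin\NN_\eta\}\big).
\]
Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} implies that, for each $\eta>0$,
\begin{equation}\label{eq:resh}
\beta_\eta(F)\to0\qquad\text{as }\ |F\Delta E_\infty|+|P(F)-P(E_\infty)|\to0.
\end{equation}

\begin{lemma}\label{lem:graph}
Let $0<\eta\le c\eta_0$. Let $F$ be of class $C^2$, with $|F\Delta E_\infty|\le c$ and
\[
\beta_\eta(F)\big(1+\|\kappa_F\|_{L^2(\pa F)}^2\big)<\eta^2.
\]
Then $F$ is graphical, $\gamma_a$ is a diffeomorphism onto $\pa F$, and $\|a\|_{C^1}\le C\eta$.
\end{lemma}

\begin{proof}
Choose $\beta>\beta_\eta(F)$ with $\beta(1+\|\kappa_F\|_{L^2}^2)<\eta^2$. Along an arc of length at most $\beta$ the normal turns by less than $\eta$. In particular, every component of $\pa F$ is longer than $\beta$. Each arc of length $\beta$ contains a point with $(x,\nu_F)\in\NN_\eta$, so $(x,\nu_F)\in\NN_{3\eta}$ on all of $\pa F$.

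Thus each $x\in\pa F$ can be written uniquely as $\Phi(\theta,s)$ with $|s|+|\nu_F(x)-\nu_0(\theta)|\le C\eta$. This lifts $\pa F$ to a compact embedded curve in $\Gamma\times(-s_*,s_*)$ which is locally a graph of slope at most $C\eta$. Such a curve is a union of disjoint graphs over components of $\Gamma$.

On each component of $\Gamma$ fix a point $\theta$ far from the contact points. The segment $s\mapsto\Phi(\theta,s)$ leaves $F$ each time it crosses $\pa F$, so there is at most one graph over that component. If there were none, $\chi_F$ would be constant in a disk of fixed radius around $\theta$, contradicting $|F\Delta E_\infty|\le c$. This defines $a$. The two sides of \eqref{eq:graph} are now given by integer-valued densities with the same distributional gradient and small $L^1$ norm, so they agree.
\end{proof}

Around each contact point we take Cartesian coordinates $(x,y)$, with the common tangent as $x$-axis, and a small fixed square $(-\ell_0,\ell_0)^2$. In this square a graphical set has the form $\{y<f^-(x)\}\cup\{y>f^+(x)\}$, where $|(f^\pm)'|\le1/10$ and the \emph{gap} $g=f^+-f^-$ is nonnegative. We call the set \emph{nondegenerate down to scale $\ell_1$} if in each square
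\begin{equation}\label{eq:nondeg}
g(x+\ell)+g(x-\ell)-2g(x)\ge\kappa_0\ell^2\qquad\text{whenever }\ell\ge\ell_1\text{ and }|x|+\ell<\ell_0.
\end{equation}
The condition is empty if there are no contact points. For $E_\infty$ itself, $g''\ge2\kappa_0$.

For $\ell\ge\ell_1$, condition \eqref{eq:nondeg} and $g\ge0$ imply that $\{g<\kappa_0\ell^2/2\}$ has diameter at most $2\ell$. Let $d_a(\theta)$ be the minimum of $|\gamma_a(\theta)-\gamma_a(\theta')|$ over all $\theta'\in\Gamma$ outside the open arc of length $2\ell_0$ centred at $\theta$. Near a contact point $d_a\ge cg$, and elsewhere $d_a\ge c$. So there is $c_0>0$ such that, for $\ell_1\le\ell\le1$,
\begin{equation}\label{eq:contact}
\{d_a<c_0\ell^2\}\ \text{ is covered by at most $C$ arcs of length }C\ell.
\end{equation}

\begin{lemma}\label{lem:interp}
There is $c_1>0$ with the following property. Let $E,F$ be graphical sets of equal area with profiles $a$ and $a+w$. If $E$ is nondegenerate down to scale $\ell\le c_1$ and $\|w\|_{L^\infty}\le c_1\ell^2$, then
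\[
\|w\|_{L^2}\le C\ell\,\|w'\|_{L^2}+C\ell^{-1}\|\chi_F-\chi_E\|_{H^{-1}}.
\]
\end{lemma}

\begin{proof}
Divide $\Gamma$ into arcs $I$ of length between $\ell$ and $2\ell$. Call $I$ free if $d_a\ge c_0\ell^2$ on $I$. By \eqref{eq:contact}, at most $C$ arcs are not free. For a free arc let $\psi_I$ be the tent function of height one on $I$. Define $v_I$ by
\[
v_I(\Phi(\theta,s))=\psi_I(\theta)\,\zeta\Big(\frac{s-a(\theta)}{c_1\ell^2}\Big)\qquad\text{for }\theta\in I,
\]
and by zero elsewhere, where $\zeta\in C_c^1(-2,2)$ equals $1$ on $[-1,1]$. If $c_1$ is small, a point in the support of $v_I$ has only one preimage under $\Phi$ in $\{|s-a(\theta)|\le2c_1\ell^2\}$. Hence the supports have disjoint interiors, and
\[
\int_{\T^2}v_I(\chi_F-\chi_E)=\int_I\psi_Iw=:m_I,\qquad\|\nabla v_I\|_{L^2}^2\le C\ell^{-4}\ell^3=C\ell^{-1}.
\]
Testing $\chi_F-\chi_E$ with $\sum m_Iv_I$ gives $\sum m_I^2\le C\ell^{-1}\|\chi_F-\chi_E\|_{H^{-1}}^2$.

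Every arc $I$ lies in an arc $I^*$ of length at most $C\ell$ that contains a free arc $I'$. By the Poincar\'e inequality, $\int_Iw^2\le C\ell^2\int_{I^*}|w'|^2+C\ell^{-1}m_{I'}^2$. The arcs $I^*$ have bounded overlap, and summing over $I$ proves the claim.
\end{proof}

In the next inequality, what matters is that the exponent $17/16$ exceeds one.

\begin{proposition}\label{prop:convex}
If $\eta_0$ is small enough, the following holds for $0<\sigma\le c$. Let $E,F$ be graphical sets of equal area with profiles $a$ and $a+w$. Assume that $E$ is nondegenerate down to scale $\sigma^{1/4}$ and that $\|\chi_F-\chi_E\|_{H^{-1}}\le\sigma$. Then
\begin{equation}\label{eq:L3}
\|w\|_{L^3}^{3/2}\le C\big(\|w\|_{H^1}^2+\sigma\big)^{17/16}.
\end{equation}
If moreover $a\in H^2(\Gamma)$ and $\kappa_a=u\circ\gamma_a$ for some $u\in H^1(\T^2)$ with $\|\nabla u\|_{L^2}\le2$, then
\begin{equation}\label{eq:convex}
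\LL(a+w)-\LL(a)\ge\int_{\T^2}u\,(\chi_F-\chi_E)+\frac18\|w\|_{H^1}^2-C\sigma^{17/16}.
\end{equation}
\end{proposition}

\begin{proof}
Let $S=\|w\|_{H^1}^2+\sigma$. Since $\|w\|_{L^\infty}\le CS^{1/2}$, Lemma~\ref{lem:interp} applies with $\ell=KS^{1/4}$ for a fixed large $K$, provided that $\eta_0$ and $\sigma$ are small. It gives $\|w\|_{L^2}\le CS^{3/4}$. Then
\[
\|w\|_{L^\infty}^2\le C\|w\|_{L^2}\|w\|_{H^1}\le CS^{5/4},\qquad\|w\|_{L^3}^3\le\|w\|_{L^\infty}\|w\|_{L^2}^2\le CS^{17/8},
\]
which is \eqref{eq:L3}. As $L_{qq}(0,0)=1$, Taylor's formula yields
\[
\LL(a+w)-\LL(a)\ge\int_\Gamma\kappa_aw+\frac14\|w\|_{H^1}^2-C\|w\|_{L^2}^2.
\]
By \eqref{eq:layer} and \eqref{eq:L3}, the right-hand side is at least $\int u(\chi_F-\chi_E)+\frac14\|w\|_{H^1}^2-CS^{17/16}$. The constants do not increase as $\eta_0$ decreases, so we can fix $\eta_0$ small enough to absorb the term $C\|w\|_{H^1}^{17/8}$.
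\end{proof}

\section{The regularity of the flat flow near an equilibrium}\label{sec:3}

Given $h>0$, let $E_0^{(h)}=E(0)$, and for $j\ge1$ let $E_j^{(h)}$ be a minimizer of
\[
P(F)+\frac1{2h}\|\chi_F-\chi_{E_{j-1}^{(h)}}\|_{H^{-1}}^2\qquad\text{subject to }|F|=|E(0)|.
\]
As recalled in \cite[Section 4]{JMPS}, $E_j^{(h)}$ is of class $C^3$ and there is $u_j\in C^1(\T^2)$ such that
\begin{equation}\label{eq:scheme}
\begin{gathered}
h\Delta u_j=\chi_{E_j^{(h)}}-\chi_{E_{j-1}^{(h)}},\qquad u_j=\kappa_{E_j^{(h)}}\ \text{ on }\pa E_j^{(h)},\\
P(E_j^{(h)})+\frac h2\|\nabla u_j\|_{L^2}^2\le P(E_{j-1}^{(h)}).
\end{gathered}
\end{equation}
We set $E^{(h)}(t)=E^{(h)}_{\lceil t/h\rceil}$. A \emph{flat flow} is a family $E(t)$ such that $E^{(h_n)}(t)\to E(t)$ in $L^1$ for almost every $t$, along some sequence $h_n\to0$. By \eqref{eq:scheme},
\[
\|\chi_{E^{(h)}(t)}-\chi_{E^{(h)}(s)}\|_{H^{-1}}^2\le2P(E(0))(|t-s|+h).
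\]
With the perimeter bound, this shows that $t\mapsto E(t)$ has an $L^1$-continuous representative, which we always use, and that the convergence is locally uniform in time. It also shows that rounding $t/h$ down instead of up gives the same flat flows.

We fix $p=2.01$ and $2\alpha=1-2/p$.

\begin{proposition}\label{prop:reg}
For every $t_0\in(0,1]$ there is $\delta=\delta(E_\infty,t_0)>0$ with the following property. Let $T\ge t_0$, and assume that for every $T'>T$
\begin{equation}\label{eq:hyp}
\limsup_{n\to\infty}\ \sup_{T-t_0<t\le T'}\Big(|E^{(h_n)}(t)\Delta E_\infty|+|P(E^{(h_n)}(t))-P(E_\infty)|\Big)<\delta.
\end{equation}
Then for every $t\ge T$ the set $E(t)$ is graphical and nondegenerate down to every scale. Its profile satisfies $\LL(a(t))=P(E(t))$ and $\|a(t)\|_{C^{2,2\alpha}}\le C$. Moreover, there is $u\in C([T,\infty);W^{1,p}(\T^2))$ with
\[
\pa_t\chi_{E(t)}=\Delta u,\qquad\kappa_{a(t)}=u(t)\circ\gamma_{a(t)},\qquad\|\nabla u(t)\|_{L^p}\le1.
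\]
\end{proposition}

\begin{proof}
Fix $T'>T$ and let $h=h_n$ with $n$ large. Until Step 7 we work with the discrete flow and write
\[
F_t=E^{(h)}(t),\qquad\chi(t)=\chi_{F_t},\qquad u(t)=u_{\lceil t/h\rceil},\qquad G(t)=\|\nabla u(t)\|_{L^2}.
\]
Let $X(t)$ and $f(t)$ be the piecewise affine functions that equal $\chi(t)$ and $P(F_t)$ at the times $jh$. By \eqref{eq:scheme},
\begin{equation}\label{eq:disc}
\pa_tX=\Delta u,\qquad\|\pa_tX\|_{H^{-1}}=G,\qquad\|X-\chi\|_{H^{-1}}\le hG,\qquad G^2\le-2f'.
\end{equation}
Call a time $t$ \emph{tame} if $G(t)\le2$. By Lemmas~\ref{lem:curv} and~\ref{lem:graph}, \eqref{eq:first} and \eqref{eq:resh}, at the tame times covered by \eqref{eq:hyp} the set $F_t$ is graphical, and its profile satisfies
\begin{equation}\label{eq:tame}
\|a(t)\|_{H^2}\le C,\qquad\|a(t)\|_{C^1}\to0\ \text{ uniformly as }\delta\to0.
\end{equation}

We shall choose first $\sigma_0$ and then $\delta$ small. The constants below do not depend on $\sigma_0,\delta,h,T'$ or on the scale. We use the scales $\sigma=2^{-i}\sigma_0$, $i\ge0$, and write $\tau=\sigma^{39/40}$. Let $I_{\sigma_0}=[T-t_0/2,T'+t_0/2]$. The intervals $I_\sigma'$ and $I_{\sigma/2}$ are obtained from $I_\sigma$ by removing $5\tau$ and $10\tau$, respectively, from each end. If $\sigma_0$ is small, they all contain $J=[T-t_0/4,T'+t_0/4]$. Consider the following statements.
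\begin{itemize}
\item[$(A_\sigma)$] $f(t)-f(t+\sigma)\le\sigma$ whenever $[t,t+\sigma]\subset I_\sigma$.
\item[$(B_\sigma)$] For every tame $t\in I_\sigma$, the set $F_t$ is nondegenerate down to scale $\sigma^{1/4}$.
\end{itemize}
If $\delta$ is small, both hold for $\sigma=\sigma_0$, by \eqref{eq:hyp} and \eqref{eq:tame}. We assume that they hold at all scales from $\sigma_0$ down to some $\sigma\ge\sqrt h$, and prove them for $\sigma/2$.

Fix a smooth $\varphi\ge0$ with integral one and support in $(-10^{-3},10^{-3})$. Put $\varphi_\sigma=\sigma^{-1}\varphi(\cdot/\sigma)$, and let $u_\sigma=\varphi_\sigma*u$ and $X_\sigma=\varphi_\sigma*X$ be the convolutions in time.

\medskip
\noindent{\bf Step 1.} \emph{The sets are graphical at most times.}

Let $[t-3\sigma,t+3\sigma]\subset I_\sigma$ and $W=(t-2\sigma,t+2\sigma)$. By $(A_\sigma)$ and \eqref{eq:disc}, each subinterval of $W$ of length $\sigma$ contains a tame time, and
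\begin{equation}\label{eq:window}
\int_WG^2\le8\sigma,\qquad|P(F_s)-P(F_{s'})|+\|\chi(s)-\chi(s')\|_{H^{-1}}\le C\sigma\quad\text{for }s,s'\in W.
\end{equation}
We claim that, for a small $c_2>0$, the set $F_s$ is graphical for all $s\in W$ outside
\[
Z=\{s\in W:1+G(s)\ge c_2\sigma^{-1/20}\}.
\]
Note that $Z$ contains no tame time, and that \eqref{eq:window} gives
\begin{equation}\label{eq:Z}
\int_Z(1+G)\le C\sigma^{1/20}\int_W(1+G)^2\le C\sigma^{1+1/20}.
\end{equation}

We use an approximate calibration, in the spirit of the relative energy of \cite{FHLS}. Fix a tame $s_0\in W$, and put $E=F_{s_0}$, $a_0=a(s_0)$ and $\rho=\sigma^{2/5}$. Let $\pi$ be the nearest point projection onto $\pa E$, which is defined almost everywhere. Set $\xi_0=\nu_E\circ\pi$ where $\dist(\cdot,\pa E)<\rho$, and $\xi_0=0$ elsewhere. Let $\xi$ be the spatial mollification of $\xi_0$ at scale $\rho$. Then $|\xi|\le1$ and $|\nabla\Div\xi|\le C\rho^{-2}$.

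At a point $x=\gamma_{a_0}(\theta)$ with $d_{a_0}(\theta)>2\rho$, the $H^2$ bound in \eqref{eq:tame} gives $|\xi_0-\nu_E(x)|^2\le C\rho$ in $D_\rho(x)$. Hence $1-\xi\cdot\nu_E\le C\rho$ at $x$. The remaining points of $\pa E$ have length at most $C\sqrt\rho$, by $(B_\sigma)$ and \eqref{eq:contact} with $\ell=C\sqrt\rho\ge\sigma^{1/4}$. Therefore, for $s\in W$,
\[
\begin{split}
\int_{\pa F_s}(1-\xi\cdot\nu_{F_s})&=\int_{\pa E}(1-\xi\cdot\nu_E)+P(F_s)-P(E)-\int_{\T^2}(\chi(s)-\chi_E)\Div\xi\\
&\le C\big(\sqrt\rho+\sigma+\rho^{-2}\sigma\big)\le C\sigma^{1/5}.
\end{split}
\]
Fix $\eta$ admissible in Lemma~\ref{lem:graph}. We may assume that $2\rho\le\eta/4$ and, by \eqref{eq:tame}, that $(x,\nu_E)\in\NN_{\eta/2}$ on $\pa E$. If $(x,\nu)\notin\NN_\eta$, then every nonzero value of $\xi_0$ in $D_\rho(x)$ is at distance at least $\eta/4$ from $\nu$, so $\xi(x)\cdot\nu\le1-\eta^2/32$. It follows that $\beta_\eta(F_s)\le C\sigma^{1/5}$. By Lemma~\ref{lem:curv}, for $s\notin Z$,
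\[
\beta_\eta(F_s)\big(1+\|\kappa_{F_s}\|_{L^2}^2\big)\le C\sigma^{1/5}(1+G(s))^4\le Cc_2^4.
\]
The claim now follows from Lemma~\ref{lem:graph}.

\medskip
\noindent{\bf Step 2.} \emph{A second order expansion.}

Put $w(s)=a(s)-a_0$ for $s\in W\setminus Z$, and $w(s)=0$ for $s\in Z$. We apply Proposition~\ref{prop:convex} to $E$ and $F_s$, with $C\sigma$ in place of $\sigma$. By \eqref{eq:window} we obtain the first two of the bounds
\begin{equation}\label{eq:w}
\|w(s)\|_{H^1}^2\le C\sigma,\qquad\|w(s)\|_{L^3}^{3/2}\le C\sigma^{17/16},\qquad\|w(s)\|_{C^1}\le C\sigma^{1/4}(1+G(s)).
\end{equation}
The third follows from $\|w\|_{C^1}^2\le C\|w\|_{H^1}\|w\|_{H^2}$, \eqref{eq:first} and Lemma~\ref{lem:curv}. For $s,s'\in W$ define $\mathcal R(s,s')$ by
\begin{equation}\label{eq:expand}
\int_{\T^2}u(s)\,(X(s')-\chi_E)=\LL'(a_0)[w(s')]+\LL''(a_0)[w(s),w(s')]+\mathcal R(s,s').
\end{equation}
We claim that
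\begin{equation}\label{eq:rem}
\int_W\int_W|\mathcal R|\,ds\,ds'\le C\sigma^{3+1/20}.
\end{equation}

Replacing $X(s')$ by $\chi(s')$ changes $\mathcal R$ by at most $hG(s)G(s')$, whose integral is at most $Ch\sigma^2\le C\sigma^4$. So we make this replacement. If $s,s'\notin Z$, then \eqref{eq:layer} with $\tilde a=a(s)$, together with \eqref{eq:first} and \eqref{eq:w}, gives
\[
\int_{\T^2}u(s)\,(\chi(s')-\chi_E)=\LL'(a_0+w(s))[w(s')]+O\big(G(s)\sigma^{17/16}\big).
\]
Linearizing $\LL'$ at $a_0$ produces an error of at most $C\|w(s)\|_{C^1}\|w(s)\|_{H^1}\|w(s')\|_{H^1}$. Thus $|\mathcal R|\le C(1+G(s))\sigma^{17/16}$ for these pairs.

The last display with $s=s_0$ and \eqref{eq:window} also show that $|\LL'(a_0)[w(s')]|\le C\sigma$. Hence $|\mathcal R|\le C(1+G(s))\sigma$ for all pairs. We use this bound when $s$ or $s'$ lies in $Z$, and \eqref{eq:rem} follows from \eqref{eq:Z}.

\medskip
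\noindent{\bf Step 3.} \emph{Continuity in time of the mollified potential.}

We integrate \eqref{eq:expand} against the kernel
\[
\varphi_\sigma'(t-s)\,\varphi_\sigma''(t-s')-\varphi_\sigma''(t-s)\,\varphi_\sigma'(t-s'),
\]
which is bounded by $C\sigma^{-5}$. The term with $\LL'$ disappears because the kernel has zero integral in $s$. The term with $\LL''$ disappears because the kernel is antisymmetric. Denote time derivatives by dots. Since $\dot X_\sigma=\Delta u_\sigma$, \eqref{eq:rem} gives, at time $t$,
\[
-\|\nabla\dot u_\sigma\|_{L^2}^2+\int_{\T^2}\nabla\ddot u_\sigma\cdot\nabla u_\sigma=\int_{\T^2}\big(\dot u_\sigma\ddot X_\sigma-\ddot u_\sigma\dot X_\sigma\big)=O(\sigma^{-39/20})=O(\tau^{-2}).
\]
So the function $Y=\|\nabla u_\sigma\|_{L^2}^2$ satisfies
\[
\ddot Y=4\|\nabla\dot u_\sigma\|_{L^2}^2+O(\tau^{-2}),\qquad0\le Y\le C,
\]
at every $t$ as in Step 1; the upper bound on $Y$ comes from \eqref{eq:window}. This is an approximate form of the classical convexity identity for symmetric linear evolutions, cf.\ \cite{AN}.

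Let $t\in I_\sigma'$. Multiply by a cut-off which equals one on $[t-\tau,t+\tau]$ and is supported in $(t-2\tau,t+2\tau)$, and integrate by parts twice. We get $\int_{t-\tau}^{t+\tau}\|\nabla\dot u_\sigma\|_{L^2}^2\le C/\tau$. Hence
\begin{equation}\label{eq:modulus}
\|\nabla u_\sigma(t)-\nabla u_\sigma(t')\|_{L^2}\le C(\sigma/\tau)^{1/2}=C\sigma^{1/80}\qquad\text{for }t\in I_\sigma',\ |t'-t|\le\sigma.
\end{equation}

\medskip
\noindent{\bf Step 4.} \emph{A bound in $W^{1,p}$.}

If $\sigma<\sigma_0$, write
\[
v:=u_\sigma-u_{2\sigma}=(u_\sigma-\varphi_{2\sigma}*u_\sigma)-(u_{2\sigma}-\varphi_\sigma*u_{2\sigma}).
\]
Estimate \eqref{eq:modulus} at the scales $\sigma$ and $2\sigma$ gives $\|\nabla v\|_{L^2}\le C\sigma^{1/80}$ on $I_\sigma'$. Since $0\le X\le1$, we also have $\|\nabla v\|_{L^\infty}\le C\|\Delta v\|_{L^\infty}\le C/\sigma$. Interpolating, and noting that $\frac1{40p}+\frac2p-1\ge\frac1{200}$, we find
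\begin{equation}\label{eq:dyadic}
\|\nabla u_\sigma-\nabla u_{2\sigma}\|_{L^p}\le C\sigma^{1/200}\qquad\text{on }I_\sigma'.
\end{equation}
At the top scale $\Delta u_{\sigma_0}=\varphi_{\sigma_0}'*(X-\chi_{E_\infty})$, so $\|\nabla u_{\sigma_0}\|_{L^p}\le C\delta^{1/p}/\sigma_0$. We take $\delta$ small and sum \eqref{eq:dyadic} over the scales to obtain
\begin{equation}\label{eq:Lp}
\|\nabla u_\sigma\|_{L^p}\le C\sigma_0^{1/200}\le 1\qquad\text{on }I_\sigma'.
\end{equation}

\medskip
\noindent{\bf Step 5.} \emph{Proof of $(A_{\sigma/2})$.}

Let $t\in I_{\sigma/2}$, and choose tame times $s_1\in(t-2\sigma,t-\sigma)$ and $s_2\in(t+\sigma,t+2\sigma)$. By \eqref{eq:disc}, $(A_\sigma)$ and the size of the support of $\varphi$,
\[
\|X(s_i)-X_\sigma(s_i)\|_{H^{-1}}\le(10^{-3}\sigma)^{1/2}(2\sigma)^{1/2}\le\sigma/20.
\]
Since $\|\dot X_\sigma\|_{H^{-1}}=\|\nabla u_\sigma\|_{L^2}$, \eqref{eq:Lp} gives, for $\sigma_0$ small,
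\[
\|\chi(s_1)-\chi(s_2)\|_{H^{-1}}\le4h+\sigma/10+C\sigma_0^{1/200}\sigma\le\sigma/5.
\]
By the monotonicity of the perimeter, $(B_\sigma)$ and \eqref{eq:convex},
\[
f(t)-f(t+\sigma/2)\le P(F_{s_1})-P(F_{s_2})\le2\sigma/5+C\sigma^{17/16}\le\sigma/2.
\]

\medskip
\noindent{\bf Step 6.} \emph{Proof of $(B_{\sigma/2})$.}

Let $t\in I_{\sigma/2}$ be tame, and use Steps 1 and 2 with $s_0=t$. Let $\psi\in H^1(\Gamma)$. For $s\in W\setminus Z$,
\[
\int_\Gamma(\kappa_{a_0}-u(s)\circ\gamma_{a_0})\psi=\big(\LL'(a_0)-\LL'(a(s))\big)[\psi]+\int_\Gamma\big(u(s)\circ\gamma_{a(s)}-u(s)\circ\gamma_{a_0}\big)\psi.
\]
By \eqref{eq:w} and \eqref{eq:trace}, this is bounded by $C\sigma^{1/2}\|\psi\|_{H^1}+CG(s)\sigma^{1/4}\|\psi\|_{L^2}$. For $s\in Z$ we use Lemma~\ref{lem:curv} and the trace embedding of $H^1(\T^2)$ into $L^{10}$ of the curves $\gamma_{a_0}$. They bound the left-hand side by $C(1+G(s))\|\psi\|_{L^{10/9}}$. Averaging in $s$ and using \eqref{eq:Z}, we get
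\begin{equation}\label{eq:GT}
\Big|\int_\Gamma\big(\kappa_{a(t)}-u_\sigma(t)\circ\gamma_{a(t)}\big)\psi\Big|\le C\big(\sigma^{1/2}\|\psi\|_{H^1}+\sigma^{1/4}\|\psi\|_{L^2}+\sigma^{1/20}\|\psi\|_{L^{10/9}}\big).
\end{equation}

Suppose that there are contact points, so that $\kappa_0>0$. The mean of $\kappa_{a(t)}$ on $\Gamma$ equals that of $L_s(a,a')$, which is $\kappa_0+O(\|a(t)\|_{C^1})$. By \eqref{eq:Lp} and Morrey's inequality, the oscillation of $u_\sigma(t)$ is at most $C\sigma_0^{1/200}$. So \eqref{eq:GT} with $\psi=1$ shows that, for $\sigma_0$ and $\delta$ small,
\[
u_\sigma(t)\ge\tfrac34\kappa_0\qquad\text{in }\T^2.
\]

Consider the upper arc $y=f^+(x)$ in a contact square. Let $\ell\ge(\sigma/2)^{1/4}$ and $|x_0|+\ell<\ell_0$. On the corresponding arc of $\Gamma$ define $\psi\ge0$ by
\[
\psi\,d\theta=\ell^{-2}(\ell-|x-x_0|)_+\big(1+|(f^+)'|^2\big)^{3/2}\,dx,
\]
and let $\psi=0$ elsewhere. Then $\int\psi\ge1$ and
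\[
f^+(x_0+\ell)+f^+(x_0-\ell)-2f^+(x_0)=\ell^2\int_\Gamma\kappa_{a(t)}\psi.
\]
By \eqref{eq:tame} we have $\|\psi\|_{H^1}\le C\ell^{-3/2}$, $\|\psi\|_{L^2}\le C\ell^{-1/2}$ and $\|\psi\|_{L^{10/9}}\le C\ell^{-1/10}$. The right-hand side of \eqref{eq:GT} is thus at most $C\sigma^{1/40}\le\kappa_0/4$. So the second difference of $f^+$ is at least $\kappa_0\ell^2/2$. The same argument applies to $-f^-$, and adding the two bounds gives \eqref{eq:nondeg}. This completes the induction.

\medskip
\noindent{\bf Step 7.} \emph{Conclusion.}

We restore the index $n$. Let $\sigma_n$ be the scale in $[\sqrt{h_n},2\sqrt{h_n})$, and let $U_n$ be $u^{(n)}_{\sigma_n}$ minus its spatial mean. For a fixed scale $\sigma$, the functions $\Delta u^{(n)}_\sigma=\varphi_\sigma'*X^{(n)}$ converge in $C(J;L^p)$, and therefore so do $\nabla u_\sigma^{(n)}$. By \eqref{eq:dyadic}, $\|\nabla U_n-\nabla u_\sigma^{(n)}\|_{L^p}\le C\sigma^{1/200}$ on $J$. Thus $U_n$ converges in $C(J;W^{1,p})$. Its limit $U$ satisfies $\pa_t\chi_{E(t)}=\Delta U$ and $\|\nabla U\|_{L^p}\le1$.

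Given any $t\in[T,T']$, choose tame times $t_n\to t$. Along a subsequence, the profiles at $t_n$ converge weakly in $H^2$ and strongly in $C^1$ to a profile $a$ of $E(t)$. By $(B_{\sigma_n})$, condition \eqref{eq:nondeg} holds for $a$ at all scales, so each gap vanishes at one point at most. Hence $a=a(t)$ is determined by $E(t)$, and $\LL(a)=P(E(t))$.

The means of $u^{(n)}_{\sigma_n}(t_n)$ are bounded, by Lemma~\ref{lem:curv} and \eqref{eq:window}. Passing to the limit in \eqref{eq:GT}, we obtain $\kappa_{a(t)}=u(t)\circ\gamma_{a(t)}$, where now $u(t):=U(t)+\lambda(t)$ with $|\lambda(t)|\le C$. Since $W^{1,p}\subset C^{0,2\alpha}$, the formula for $\kappa_a$ gives $\|a(t)\|_{C^{2,2\alpha}}\le C$. By compactness and the uniqueness of the profile, $a(t)$ is continuous in $C^2$, and so $\lambda$ is continuous. Finally, $u$ is determined by the flow and $T'$ is arbitrary.
\end{proof}

\section{The asymptotics of the flat flow}\label{sec:4}

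We first check that the approximate flows lose no perimeter in the limit. The compactness argument is a qualitative form of the Alexandrov theorems in \cite{JMPS,ADK}.

\begin{lemma}\label{lem:noloss}
Under the assumptions of Theorem~\ref{thm:main}, there is a subsequence of $h_n$ along which, for every $\delta>0$, condition \eqref{eq:hyp} holds with $t_0=1$ and all large $T$.
\end{lemma}

\begin{proof}
By Helly's theorem we may assume that $P(E^{(h_n)}(t))$ converges for every $t$ to a nonincreasing function. Let $P_*$ be the limit of this function as $t\to\infty$. By \eqref{eq:known} and monotonicity, it is enough to show that $P_*=P(E_\infty)$.

By \eqref{eq:scheme}, we can choose $t_i,n_i\to\infty$ such that the sets $F_i=E^{(h_{n_i})}(t_i)$ tend to $E_\infty$ in $L^1$, $P(F_i)\to P_*$, and the gradients of their potentials tend to zero in $L^2$. By Lemma~\ref{lem:curv}, along a subsequence $\|\kappa_{F_i}-\lambda\|_{L^2(\pa F_i)}\to0$ for some $\lambda\in\R$. A component of $\pa F_i$ either has length at least $1$ or has total absolute curvature at least $2\pi$. So the lengths of the components are bounded below, and their number is bounded.

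Along a further subsequence, the components converge in $C^1$ to oriented closed curves of curvature $\lambda$ and total length $P_*$. The measure $-D\chi_{E_\infty}$ is the sum of the measures $\nu\,ds$ carried by these curves. Two of the curves either have the same image or meet in a finite set.

If $\lambda\ne0$, curves with the same image have the same normal. Nothing cancels, and $P_*=P(E_\infty)$. If $\lambda=0$, the curves are closed geodesics and $E_\infty$ is lamellar. Any cancellation would give $P_*\ge P(E_\infty)+2\ge P(E(0))$. Then no energy is dissipated in the limit, so the flow is stationary and $E(0)=E_\infty$. This contradicts $P_*\le P(E(0))$.
\end{proof}

Let $A=-\pa_\theta^2-\kappa_0^2$ on $\Gamma$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\Gamma)$.

\begin{lemma}\label{lem:spec}
Problem \eqref{eq:eigen} has a smallest positive eigenvalue $\mu$, and $\mu\ge6/r^3$ in the case of disks. If $a\in H^2(\Gamma)$ has zero mean, $v\in H^1(\T^2)$ and $\varrho=\|v-Aa\|_{L^2(\Gamma)}$, then
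\begin{equation}\label{eq:spec}
\langle Aa,a\rangle\le\mu^{-1}\|\nabla v\|_{L^2}^2+C\varrho\,(\|\nabla v\|_{L^2}+\varrho).
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the space of $v\in H^1(\T^2)$ whose trace is orthogonal to $1$ and to $\ker A$. Let $A^{-1}$ be the inverse of $A$ on $(\ker A)^\perp$, and define $\mu$ by
\[
\mu^{-1}=\sup\{\langle A^{-1}v,v\rangle:v\in\mathcal V,\ \|\nabla v\|_{L^2}\le1\}.
\]
The supremum is positive: take a smooth $v$ with trace $A\phi$, where $\phi\neq0$ has zero mean and is supported in a short arc away from the contact points. By the compactness of the trace, it is attained at some $z$.

The Lagrange multiplier rule gives $-\Delta z=\mu\phi\,\Ha^1|_\Gamma$, where $\phi=A^{-1}z+\phi_0+b$ with $\phi_0\in\ker A$ and $b\in\R$. For strips, $b\in\ker A$. For disks, $\phi$, $A^{-1}z$ and $\phi_0$ have zero mean, so $b=0$. In both cases $A\phi=z$, and $\mu$ is an eigenvalue. Conversely, an eigenfunction with eigenvalue $\mu'>0$ satisfies $z\in\mathcal V$ and $\|\nabla z\|_{L^2}^2=\mu'\langle A^{-1}z,z\rangle$, so $\mu'\ge\mu$.

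On the boundary of a disk $D$ of radius $r$, let $v_k$ be the part of $v$ of frequency $k$. Then $Av_k=r^{-2}(k^2-1)v_k$ and $\int_D|\nabla v|^2\ge\sum_k\frac kr\|v_k\|_{L^2}^2$. Since $k(k^2-1)\ge6$ for $k\ge2$, summing over the disks gives $\mu\ge6/r^3$.

Finally, $Aa$ satisfies the finitely many linear conditions that define $\mathcal V$. So there is $\tilde v\in\mathcal V$ with $\|v-\tilde v\|_{H^1}\le C\varrho$. Then $\langle Aa,a\rangle=\langle A^{-1}Aa,Aa\rangle$ differs from $\langle A^{-1}\tilde v,\tilde v\rangle$ by at most $C\varrho(\|\nabla\tilde v\|_{L^2}+\varrho)$, and \eqref{eq:spec} follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
By Lemma~\ref{lem:noloss}, Proposition~\ref{prop:reg} applies for some $T$, with $\delta$ as small as we wish. For $t\ge T$ put
\[
N=\|a(t)\|_{H^1},\quad D=\|\chi_{E(t)}-\chi_{E_\infty}\|_{H^{-1}},\quad\mathcal E=P(E(t))-P(E_\infty),\quad G=\|\nabla u(t)\|_{L^2}.
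\]
The conservation of area gives $\int_\Gamma a=0$.

\medskip
\noindent{\bf Step 1.} \emph{Proof of (i) and (ii).}

We apply \eqref{eq:convex} to $E(t)$ and $E_\infty$ in both orders, the potential of $E_\infty$ being the constant $\kappa_0$. Adding the two inequalities gives $N^2\le CD$. Moreover $D\le C|E(t)\Delta E_\infty|^{1/2}$. Interpolation with the bound in $C^{2,2\alpha}$ yields
\begin{equation}\label{eq:interp}
\|a(t)\|_{C^{2,\alpha}}\le CD(t)^c.
\end{equation}
Now (i) follows from \eqref{eq:known}, since the normal height is $R(a)$.

For nearby times $s,t\ge T$ we have $\|\chi_{E(s)}-\chi_{E(t)}\|_{H^{-1}}\le|s-t|$. So \eqref{eq:convex} gives
\[
\mathcal E(s)-\mathcal E(t)\ge-\int_t^s\int_{\T^2}\nabla u(t)\cdot\nabla u(s')\,dx\,ds'-C|s-t|^{17/16}.
\]
Exchanging $s$ and $t$ and using the continuity of $u$, we obtain $\mathcal E'=-G^2$. This completes (ii). As $\mathcal E\to0$, it also shows that
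\begin{equation}\label{eq:tail}
\mathcal E(t)=\int_t^\infty G^2\ge0,\qquad D(t)\le\int_t^\infty G\le\sum_{j\ge0}\mathcal E(t+j)^{1/2}.
\end{equation}

\medskip
\noindent{\bf Step 2.} \emph{Proof of (iii).}

As in \cite{JMPS}, we compare the energy with the dissipation, but now with the best constant. By \eqref{eq:taylor}, $\frac14N^2-C\|a\|_{L^2}^2\le\mathcal E\le CN^2$. If $\delta$ is small, Lemma~\ref{lem:interp} applies to $E_\infty$ and $E(t)$ with a fixed small $\ell$, and we get
\begin{equation}\label{eq:N}
N^2\le C(\mathcal E+D^2).
\end{equation}
Let $\vartheta=\|a\|_{C^2}^{1/2}$. The formula for $\kappa_a$ gives $\|\kappa_a-\kappa_0-Aa\|_{L^2}\le C\vartheta N$. With \eqref{eq:trace} and \eqref{eq:taylor}, it follows that
\begin{equation}\label{eq:lin}
\|u-\kappa_0-Aa\|_{L^2(\Gamma)}\le C\vartheta(N+G),\qquad|2\mathcal E-\langle Aa,a\rangle|\le C\vartheta N^2.
\end{equation}
Then \eqref{eq:spec} gives $2\mu\mathcal E\le(1+C\vartheta)G^2+C\vartheta N^2$. Since $0\le\mathcal E\le CN^2$,
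\begin{equation}\label{eq:ode}
\mathcal E'\le-2\mu\mathcal E+C\vartheta N^2.
\end{equation}

By Step 1, $\vartheta\le Be^{-4b(t-T)}$ for some $B,b>0$. Let $\Lambda=\sup_{t\ge T}N(t)$, and suppose that $N\le C\Lambda e^{-\omega(t-T)}$ for some $\omega\in[0,\mu)$. This is true for $\omega=0$. Integrating \eqref{eq:ode} gives $\mathcal E\le C\Lambda^2e^{-2\omega'(t-T)}$ with $\omega'=\min\{\mu,\omega+b\}$. By \eqref{eq:tail} and \eqref{eq:N}, the bound on $N$ then holds with $\omega'$ in place of $\omega$. After finitely many repetitions,
\begin{equation}\label{eq:rate}
N(t)+\mathcal E(t)^{1/2}\le C\Lambda e^{-\mu(t-T)}\qquad\text{for }t\ge T,
\end{equation}
with $C$ depending only on $E_\infty$, $B$ and $b$. Since $\|a\|_{L^\infty}\le CN$, this proves (iii) for $t\ge T$. For $t\le T$ it suffices to increase the constant.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sharp}}]
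Let $(z,\phi)$ solve \eqref{eq:eigen} with $\|\nabla z\|_{L^2}=1$. Then $\int_\Gamma\phi=0$ and $\langle z,\phi\rangle=1/\mu$. For a small $\e>0$, take a flat flow starting from the set with profile $\e\phi$. This set has the same area as $E_\infty$, and its perimeter is at most $P(E_\infty)+C\e^2<2$. The constants below do not depend on $\e$.

Disks of area less than $1/\pi$ are isoperimetric in $\T^2$ \cite{HHM}. Hence $0\le P(E_j^{(h)})-P(E_\infty)\le C\e^2$. In this range, \cite[Corollary 4.3]{JMPS} states that $P(E_j^{(h)})-P(E_\infty)\le C\|\nabla u_j\|_{L^2}^2$. By \eqref{eq:scheme}, the perimeter excess is therefore at most $C\e^2e^{-cjh}$.

Summing the dissipation over unit time intervals, we see that at time $t$ the flat flow is within $H^{-1}$ distance $C\e e^{-ct}$ of its limit. By the perimeter bound this limit is a single disk $E_\infty+x_\e$, and $|x_\e|\le C\e$. We translate the flow by $-x_\e$. It now converges to $E_\infty$, and its initial profile is $\e\phi-x_\e\cdot\nu_0+O(\e^2)$ in $L^\infty$.

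Set $m(t)=\int_{\T^2}z\,(\chi_{E(t)}-\chi_{E_\infty})$. Since $x_\e\cdot\nu_0\in\ker A$, \eqref{eq:layer} gives $m(0)=\e/\mu+o(\e)$. The total dissipation is at most $C\e^2$, so $|m(t)-m(0)|\le C\e\sqrt t$. We can thus fix $t_0\in(0,1]$ such that $m(t_0)\ge\e/(2\mu)$ for all small $\e$.

For small $\e$, Proposition~\ref{prop:reg} applies with $T=t_0$, and so does the preceding proof. By \eqref{eq:interp} and \eqref{eq:N}, we have $\vartheta\le C\e^ce^{-ct}$ and $\Lambda\le C\e$. Next,
\[
m'=-\int_{\T^2}\nabla z\cdot\nabla u=-\mu\langle\phi,u-\kappa_0\rangle,\qquad\langle\phi,Aa\rangle=\langle z,a\rangle=m+O(\vartheta N),
\]
where the last equality follows from \eqref{eq:layer}. Therefore $|m'+\mu m|\le C\vartheta(N+G)$ by \eqref{eq:lin}. Using \eqref{eq:rate} and \eqref{eq:tail} on unit time intervals, we conclude that for $t\ge t_0$
\[
e^{\mu(t-t_0)}m(t)\ge\frac\e{2\mu}-C\int_{t_0}^\infty e^{\mu s}\vartheta(N+G)\,ds\ge\frac\e{2\mu}-C\e^{1+c}.
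\]
The right-hand side is positive for small $\e$. Since $m\le C\|a\|_{L^\infty}$ by \eqref{eq:layer}, the theorem follows.
\end{proof}

\end{document}
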